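\documentclass[twocolumn,prl]{revtex4}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\id}{\mathbb{I}}

\begin{document}
\title{\Large\bf Deterministic Pure-State Conversions That Need Infinitely Many Rounds of Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that converting one pure state into another with certainty, by local operations and classical communication (LOCC), can require infinitely many rounds. This answers a question of de Vicente, Spee, Sauerwein and Kraus. Examples exist for three parties, the smallest possible number, and for five qubits. We fix one target state and a family of initial states labelled by two orthogonal vectors in $\mathbb{R}^3$. A protocol that runs Euclid's algorithm reaches the target from each of them with probability one, but finitely many rounds suffice if and only if one of the two vectors has a rational direction. In the same systems, every positive integer is the exact number of rounds needed for some conversion. All of these statements also hold for conversions between mixed states of two qutrits.
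\end{abstract}

\maketitle

Entangled states are ordered by asking whether one can be turned into another, with certainty, by local operations and classical communication (LOCC). For bipartite pure states a single round of communication always suffices \cite{Lo-2001}, and this fact underlies Nielsen's majorization criterion \cite{Nielsen-1999}. Other tasks need much more interaction. Building on the random distillation of Fortescue and Lo \cite{Fortescue-2007}, Chitambar showed that converting the W state into certain \emph{ensembles} of two-party states takes infinitely many rounds \cite{Chitambar-2011}. Later work proved that LOCC is not closed \cite{Chitambar-2012,Chitambar-2014}, compared finite and infinite rounds for instruments and measurements \cite{Chitambar-2014,Cohen-2015}, and found tight round bounds for random distillation \cite{Liu-2023}. If the dimension is allowed to grow with $r$, then $r$ rounds can be necessary for state discrimination \cite{Xin-2008} and for converting a bipartite mixed state into a pure one \cite{Chitambar-2017}.

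These results leave open the basic case of one pure input and one pure output. There it is known that a probabilistic intermediate step can be necessary \cite{Spee-2017}. De Vicente \textit{et al.} asked whether infinitely many rounds can be necessary \cite{deVicente-2017}. The question was taken up in Ref.~\cite{Hebenstreit-2021} and is listed as open in Ref.~\cite{Li-2024}.

In this paper we answer it affirmatively. The transformation we study is
\begin{equation}
\label{Eq:trans}
\ket{\psi(x,y)}\to\ket{\psi(a,b)}\quad\text{with probability }1,
\end{equation}
where $a=(1,1,1)$, $b=(1,-1,0)$, and
\begin{align}
\ket{\psi(x,y)}&=\sqrt{G(x)}\otimes\sqrt{G(y)}\otimes\id\;\ket{\Psi},\notag\\
G(x)&=\id+\tfrac12\,x\cdot J .
\end{align}
The first two systems belong to Alice and Bob. The state $\ket\Psi$ and the matrices $J=(J_1,J_2,J_3)$ may be chosen in either of two ways. In $\mathbb{C}^3\otimes\mathbb{C}^3\otimes\mathbb{C}^4$ we take $(x\cdot J)u=i\,x\times u$ and
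\begin{equation}
\ket{\Psi_3}=\frac{\sqrt3}{2}\ket{\Phi}\ket0+\frac1{\sqrt{12}}\sum_{j=1}^3\ket{s_j}\ket j .
\end{equation}
Here $\ket\Phi=(\ket{11}+\ket{22}+\ket{33})/\sqrt3$ and $\ket{s_j}=(\ket{kl}+\ket{lk})/\sqrt2$ for $\{j,k,l\}=\{1,2,3\}$. For five qubits we take the Pauli matrices $J_j=\sigma_j$ and
\begin{equation}
\ket{\Psi_5}=\tfrac{1}{\sqrt2}\left(\ket{\mathrm{GHZ}}\ket0+\ket{\mathrm{D}}\ket1\right).
\end{equation}
Here $\ket{\mathrm{GHZ}}=(\ket{0000}+\ket{1111})/\sqrt2$, and $\ket{\mathrm D}$ is the uniform superposition of the six four-bit strings of weight two.

We determine exactly when finitely many rounds suffice for \eqref{Eq:trans}, for all short orthogonal vectors $x$ and $y$. We also obtain a strict round-by-round hierarchy with the dimensions and the target held fixed. Our description of states by positive operators and local symmetries follows Refs.~\cite{Gour-2011,Spee-2017,deVicente-2017}. Four-qubit states built in this way from two orthogonal Bloch vectors were used in Ref.~\cite{deVicente-2017} to distinguish separable maps from finite-round LOCC. The geometric problem we arrive at is an instance of the bi-convexity of Aumann and Hart \cite{Aumann-1986}, who found the analogous gap between bounded and unbounded processes for classical martingales. We begin with terminology.

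As in Ref.~\cite{Chitambar-2011}, in one \textbf{round} a single party measures and broadcasts the outcome. Local unitaries (LU) are free. Each outcome has one Kraus operator, which loses nothing because recorded information can be ignored. Local dimensions may change between the input and the output. A \textbf{finite-round} protocol has a fixed bound on the length of its branches. An \textbf{infinite-round} protocol has no such bound, and it achieves \eqref{Eq:trans} if, with probability one, it halts in exactly the target state.

Call $(x,y)\in\mathbb{R}^3\times\mathbb{R}^3$ \textbf{admissible} if $x\cdot y=0$ and $|x|,|y|<2$. Then $G(x)$ and $G(y)$ are positive definite, and we will see that $\ket{\psi(x,y)}$ is normalized. Every single-party marginal of $\ket\Psi$ has full rank, so the same is true of $\ket{\psi(x,y)}$.

A vector $x$ has \textbf{rational direction} if it is a real multiple of a nonzero integer vector. Its \textbf{height} $H(x)$ is the least Euclidean length of such an integer vector, and $H(x)=\infty$ if there is none. In particular $H(0)=1$. We put $H(x,y)=\min\{H(x),H(y)\}$.

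\begin{theorem}
\label{Thm1}
Let $\ket\Psi$ be $\ket{\Psi_3}$ or $\ket{\Psi_5}$.
{\bf\upshape (I)} If $x\cdot y=0$ and $|x|,|y|\le\frac1{32}$, then transformation \eqref{Eq:trans} is possible by LOCC. It is possible by a finite-round protocol if and only if $x$ or $y$ has rational direction. An $r$-round protocol can exist only if $H(x,y)\le 2^{2^{r-1}}$.
{\bf\upshape (II)} For every $r\ge1$ there is an admissible pair for which \eqref{Eq:trans} is possible in $r$ rounds but not in $r-1$.
\end{theorem}

\begin{remark}
With $g=(1+\sqrt5)/2$, an explicit instance that needs infinitely many rounds is
\begin{equation}
\label{Eq:golden}
x=\tfrac1{64}(1,-g,0),\qquad y=\tfrac1{64}(g,1,0).
\end{equation}
This does not depend on our convention for rounds. If all $n$ parties may apply arbitrary instruments in a round, that round can be simulated by $n$ of ours.
\end{remark}

\begin{proof}
We first find the symmetries of $\ket\Psi$ and use them to translate the problem into geometry.

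\medskip
\noindent\textbf{Symmetries.}
Let $\mathcal O$ be the rotation group of the cube, that is, the signed permutation matrices of determinant one. We claim:

(a) For each $R\in\mathcal O$ there is a product unitary $U_R=U\otimes U\otimes\cdots$ that fixes $\ket\Psi$ and whose first two factors satisfy $UG(x)U^\dagger=G(Rx)$.

(b) If an invertible operator $L_1\otimes L_2\otimes\cdots$ maps $\ket\Psi$ to a multiple of itself, then it is proportional to some $U_R$.

Let $\mathcal S$ be the support of $\ket\Psi$ on all parties but the last. In (b), the product of all factors but the last preserves $\mathcal S$. It also determines the last factor up to a scalar, since the last marginal has full rank. So for (b) it is enough to find the invertible product operators that preserve $\mathcal S$.

For $\ket{\Psi_3}$, identify two-qutrit vectors with $3\times3$ matrices. Then $\mathcal S$ consists of the symmetric matrices with constant diagonal. A rank-one element is a multiple of $uu^T$ with $u_1^2=u_2^2=u_3^2$. Hence the product vectors in $\mathcal S$ are the multiples of $v_k\otimes v_k$, where $v_1,\dots,v_4$ are
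\[
(1,1,1),\ (1,-1,-1),\ (-1,1,-1),\ (-1,-1,1).
\]
If $L_1\otimes L_2$ is invertible and preserves $\mathcal S$, there is therefore a permutation $\pi$ with $L_1v_k\propto L_2v_k\propto v_{\pi(k)}$. The only linear relation among the $v_k$ is $\sum_kv_k=0$, so the proportionality constants do not depend on $k$. Thus
\begin{equation}
\label{Eq:TT}
L_1\otimes L_2\propto T\otimes T,\qquad Tv_k=v_{\pi(k)}.
\end{equation}
The 24 matrices $T$ are the signed permutation matrices with an even number of minus signs. Each $T\otimes T$ fixes $\ket\Phi$ and permutes the $\ket{s_j}$ up to signs, which a unitary of the third party compensates. Finally, $TG(x)T^\dagger=G(Rx)$ with $R=(\det T)T$, and this $R$ runs once through $\mathcal O$.

For $\ket{\Psi_5}$, put $\ket{\tau_j}=(\sigma_j\otimes\id)(\ket{01}-\ket{10})$. Expanding gives
\begin{align*}
\ket{\mathrm{GHZ}}&\propto\ket{\tau_1\tau_1}-\ket{\tau_2\tau_2},\\
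\ket{\mathrm D}&\propto\ket{\tau_1\tau_1}+\ket{\tau_2\tau_2}-2\ket{\tau_3\tau_3},
\end{align*}
so $\mathcal S=\{\sum_jc_j\ket{\tau_j\tau_j}:\sum_jc_j=0\}$. If $U\in SU(2)$ induces the Bloch rotation $R\in\mathcal O$, then $U^{\otimes4}$ permutes the $\ket{\tau_j\tau_j}$ and so acts unitarily on $\mathcal S$. The fifth qubit is maximally entangled with $\mathcal S$, so a unitary on it compensates. This gives (a).

Conversely, $\mathcal S$ contains exactly three rays of Schmidt rank two across the cut $12|34$, namely those with one $c_k=0$. They are rotated GHZ states $\ket{k,+}^{\otimes4}+\ket{k,-}^{\otimes4}$, where $\ket{k,\pm}$ are eigenvectors of $\sigma_k$ with suitable phases. An invertible $L_1\otimes\cdots\otimes L_4$ that preserves $\mathcal S$ must permute these rays. A GHZ state is a sum of two product vectors in only one way. Hence all four $L_m$ permute the six rays $\ket{k,\pm}$ in the same manner, and they send orthogonal pairs to orthogonal pairs. The first fact gives $L_m\propto L_1$. The second shows that $L_1^\dagger L_1$ commutes with every $\sigma_k$. So $L_1$ is proportional to a unitary whose Bloch rotation permutes the coordinate axes. This gives (b).

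The group $\mathcal O$ fixes no nonzero vector, and its invariant bilinear forms are the multiples of $x\cdot y$. By (a), $\|\psi(x,y)\|^2=1+c\,x\cdot y$ for a constant $c$. Admissible pairs therefore give normalized states.

\medskip
\noindent\textbf{Rounds as splittings.}
Suppose that $x=\sum_kw_kx_k$ is a convex combination and that every $(x_k,y)$ is admissible. Since $G$ is affine, the operators
\begin{equation}
\label{Eq:Ops}
M_k=\sqrt{w_k}\,G(x_k)^{1/2}G(x)^{-1/2}
\end{equation}
satisfy $\sum_kM_k^\dagger M_k=\id$. When Alice performs this measurement on $\ket{\psi(x,y)}$, the result is $\ket{\psi(x_k,y)}$ with probability $w_k$. We say that she \emph{splits} $x$. Bob can split $y$ in the same way.

Let $D_0=\{(Ra,Rb):R\in\mathcal O\}$. Let $D_{r+1}$ consist of all convex combinations of pairs in $D_r$ that have a common first entry or a common second entry. These sets increase with $r$, are invariant under $\mathcal O$, and contain only admissible pairs. We claim that for admissible $(x,y)$,
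\begin{equation}
\label{Eq:hull}
\text{\eqref{Eq:trans} is possible in $r$ rounds}\iff(x,y)\in D_r .
\end{equation}
The implication from right to left follows from \eqref{Eq:Ops} and the identity $\ket{\psi(Ra,Rb)}=U_R\ket{\psi(a,b)}$.

For the converse, take any $r$-round protocol achieving \eqref{Eq:trans}. At a node of the protocol, let $K_m$ be the product of the operators applied so far by party $m$. Put
\[
P_1=G(x)^{1/2}K_1^\dagger K_1G(x)^{1/2},
\]
define $P_2$ likewise with $y$ and $K_2$, and put $P_m=K_m^\dagger K_m$ for $m>2$. The node has probability $\bra\Psi P\ket\Psi$, where $P=\bigotimes_mP_m$. We show by induction on $\ell$ that if this probability is nonzero and at most $\ell$ rounds remain, then
\begin{equation}
\label{Eq:node}
P\propto G(x')\otimes G(y')\otimes\id\quad\text{with }(x',y')\in D_\ell .
\end{equation}
The factors $P_1$ and $P_2$ determine $x'$ and $y'$, because the $J_j$ are traceless and linearly independent. So \eqref{Eq:node} at the root proves \eqref{Eq:hull}.

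At a halting node set
\begin{align}
\label{Eq:L}
L_1&=G(a)^{-1/2}K_1G(x)^{1/2},\notag\\
L_2&=G(b)^{-1/2}K_2G(y)^{1/2},
\end{align}
and $L_m=K_m$ for $m>2$. Then $\bigotimes_mL_m$ maps $\ket\Psi$ to a nonzero multiple of itself. It is invertible because all marginals have full rank, so by (b) it is proportional to some $U_R$. This gives \eqref{Eq:node} with $(x',y')=(R^{-1}a,R^{-1}b)\in D_0$.

Now suppose that party $m$ measures at the node. Then $P_m=\sum_kP_m^{(k)}$, summed over the outcomes, and the other factors do not change. Some outcome has nonzero probability, so by induction those other factors are positive definite. Since the $m$th marginal of $\ket\Psi$ has full rank, every outcome with $P_m^{(k)}\neq0$ then has nonzero probability, and the induction hypothesis applies to it. If $m=1$, each nonzero $P_1^{(k)}$ is a positive multiple of some $G(x_k)$, where $(x_k,y')\in D_{\ell-1}$ and $y'$ is common to all outcomes. Summing gives \eqref{Eq:node}. The case $m=2$ is the same. If $m>2$, every $P_m^{(k)}$ is a multiple of $\id$ and the pair $(x',y')$ is unchanged. This proves \eqref{Eq:hull}.

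\medskip
\noindent(I) \textbf{Lower bound.}
We show that
\begin{equation}
\label{Eq:height}
H(x,y)\le 2^{2^{r-1}}\quad\text{for all }(x,y)\in D_r .
\end{equation}
For $r=0$ this holds because $H(Rb)=\sqrt2$. Suppose that $H\le h$ on $D_r$, and let $x=\sum_kw_kx_k$ with $(x_k,y)\in D_r$. If $H(y)\le h$, then $H(x,y)\le h$. Otherwise each $x_k$ is a multiple of an integer vector $u_k$ of length at most $h$. If all the nonzero $x_k$ are parallel, then $H(x)\le h$. If two of them are not parallel, then $y$ is orthogonal to both, so it is a multiple of a nonzero integer vector $u_k\times u_l$ and $H(y)\le h^2$. The same reasoning applies when $y$ is split. Hence $H\le h^2$ on $D_{r+1}$, which proves \eqref{Eq:height}. By \eqref{Eq:hull}, no finite-round protocol exists when $H(x,y)=\infty$.

\medskip
\noindent\textbf{Pairs that finish in six rounds.}
Let $\mathcal B$ be the set of orthogonal pairs with $|x|,|y|\le\frac25$ in which $x$ or $y$ is a multiple of a coordinate vector $e_i$ or of a face diagonal $e_i\pm e_j$, $i\ne j$. We claim that $\mathcal B\subseteq D_6$.

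The half-turn about $b$ lies in $\mathcal O$ and reverses $a$. The cyclic shifts of the coordinates fix $a$ and move $b$ around an equilateral triangle in $a^\perp$, centered at the origin and of inradius $1/\sqrt2$. So $D_0$ contains both of $\pm a$ paired with each vertex of this triangle. This gives the first line below. Each line lists \emph{orthogonal} pairs contained in the set on its left, and it also holds after any rotation in $\mathcal O$.
\[
\begin{array}{llll}
D_2:& x\parallel(1,1,1), & |x|\le\sqrt3, & |y|\le1/\sqrt2,\\
D_3:& y\parallel(1,-1,0), & |x|\le1, & |y|\le1/\sqrt2,\\
D_4:& x\parallel e_3, & |x|\le1, & |y|\le1/2,\\
D_5:& y\parallel e_3, & |x|\le1/\sqrt2, & |y|\le1/2,\\
D_6:& x\parallel(1,1,0), & |x|\le1/\sqrt2, & |y|\le1/\sqrt6.
\end{array}
\]
In each of the last four lines, the vector of unspecified direction lies in a disk inscribed in a quadrilateral. It is split into the four vertices, which earlier lines cover. The vertices are $\pm(1,1,\pm1)$ for $D_3$, $\frac12(\pm1,\pm1,0)$ for $D_4$, $\pm e_1$ and $\pm e_2$ for $D_5$, and $\pm\frac12(1,-1,0)$ and $\pm\frac12e_3$ for $D_6$. Since $\frac25<1/\sqrt6$, the claim follows.

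The set $\mathcal B$ and the rules for splitting are unchanged if we apply one signed permutation of coordinates to both vectors, or if we exchange $x$ and $y$. We may use these relabellings freely while steering a pair into $\mathcal B$.

\medskip
\noindent\textbf{Euclidean Protocol.}
Fix real $\lambda,\mu$ with $|\lambda|,|\mu|\le\frac18$. For $p,q\ge0$, not both zero, define the pair
\[
E(p,q)=\left(\frac{\lambda(q,-p,0)}{p+q},\ \frac{\mu(p,q,0)}{p+q}\right).
\]
It lies in $\mathcal B$ if $pq=0$. Exchanging the first two coordinates turns $E(p,q)$ into $E(q,p)$ with $\lambda$ replaced by $-\lambda$, so we may assume $p\ge q>0$. Put $\alpha=p+q$ and $\beta=p+q/2$. In each of the following rounds, one party splits its vector into the two bracketed vectors. The first outcome leads to the next round, and the second is an \emph{exit}.

\noindent\textbf{Round 1:} Alice splits
\[
\tfrac{\lambda}{\alpha}(q,-p,0)=\tfrac\beta\alpha\big[\tfrac\lambda\beta(q,-p,q)\big]+\tfrac q{2\alpha}\big[2\lambda(0,0,-1)\big].
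\]
\textbf{Round 2:} Bob splits
\[
\tfrac{\mu}{\alpha}(p,q,0)=\tfrac\beta\alpha\big[\tfrac\mu\beta(p-q,q,q)\big]+\tfrac q{2\alpha}\big[2\mu(1,0,-1)\big].
\]
\textbf{Round 3:} Alice splits
\[
\tfrac{\lambda}{\beta}(q,-p,q)=\tfrac p\beta\big[\tfrac\lambda p(q,q-p,0)\big]+\tfrac q{2\beta}\big[2\lambda(0,-1,1)\big].
\]
\textbf{Round 4:} Bob splits
\[
\tfrac{\mu}{\beta}(p-q,q,q)=\tfrac p\beta\big[\tfrac\mu p(p-q,q,0)\big]+\tfrac q{2\beta}\big[2\mu(0,0,1)\big].
\]

In every round the two weights sum to one, and both bracketed vectors are orthogonal to the other party's current vector. Each continuing vector has entries of modulus at most $\frac18$, so its length is below $\frac25$. Each exit vector lies along an axis or a face diagonal and has length at most $2\sqrt2/8<\frac25$. Every exit therefore lands in $\mathcal B$, and six more rounds complete the transformation. With probability
\begin{equation}
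\label{Eq:survive}
(\beta/\alpha)^2(p/\beta)^2=\left(\frac{p}{p+q}\right)^2
\end{equation}
there is no exit. The pair is then $E(p-q,q)$, and the parties repeat the cycle.

Each cycle thus subtracts the smaller of $p,q$ from the larger, as in Euclid's algorithm. Let $p_N,q_N$ be the values after $N$ cycles. The product of the factors \eqref{Eq:survive} telescopes:
\begin{equation}
\label{Eq:tail}
\Pr[\text{no exit in $N$ cycles}]=\left(\frac{p_N+q_N}{p+q}\right)^2 .
\end{equation}
If $p/q$ is rational, then $p_Nq_N=0$ for some $N$, and the protocol is a finite-round one. If $p/q$ is irrational, neither number ever vanishes. The sum drops by $\min\{p_N,q_N\}$ in each cycle, so these minima tend to zero. Each minimum becomes the maximum after finitely many further cycles, so the decreasing sum $p_N+q_N$ also tends to zero. By \eqref{Eq:tail}, the protocol halts in the target state with probability one.

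\medskip
\noindent\textbf{General pairs.}
Let $x\cdot y=0$ and $|x|,|y|\le\frac1{32}$, and let subscripts now denote coordinates. After exchanging $x$ and $y$ if necessary, $y$ has rational direction whenever $H(x,y)<\infty$. If $y=0$, Alice splits $x=\sum_i\frac13[3x_ie_i]$, and every outcome is in $\mathcal B$. Otherwise relabel so that $y_1$ is a coordinate of $y$ of largest modulus. Because $x\cdot y=0$, Alice can split $x=\frac12x'+\frac12x''$ with
\[
x'=\frac{2x_2}{y_1}(-y_2,y_1,0),\qquad x''=\frac{2x_3}{y_1}(-y_3,0,y_1).
\]
On outcome $x'$, Bob splits
\[
y=\tfrac12[2(y_1,y_2,0)]+\tfrac12[2y_3e_3].
\]
His second outcome gives a pair in $\mathcal B$. His first gives two orthogonal vectors in a coordinate plane, each of $\ell_1$ norm at most $\frac18$. After relabelling, this pair is $E(|y_1|,|y_2|)$ with $|\lambda|,|\mu|\le\frac18$. In the same way, outcome $x''$ leads to $\mathcal B$ or to $E(|y_1|,|y_3|)$. The Euclidean Protocol now completes the transformation. If $y$ has rational direction, then $y_2/y_1$ and $y_3/y_1$ are rational and the number of rounds is bounded. This proves (I).

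\medskip
\noindent(II) Suppose that $D_r=D_{r-1}$. Each set is obtained from the previous one by the same rule, so $D_\ell=D_{r-1}$ for all $\ell\ge r$. By \eqref{Eq:height}, $H$ is then bounded on $\bigcup_\ell D_\ell$. However, by (I) and \eqref{Eq:hull}, this union contains $(\epsilon(1,-N,0),\epsilon(N,1,0))$ for every positive integer $N$ and $\epsilon=1/(64N)$. This pair has height $\sqrt{N^2+1}$, a contradiction. So $D_r\setminus D_{r-1}$ is nonempty, and by \eqref{Eq:hull} each of its elements needs exactly $r$ rounds.
\end{proof}

\begin{remark}
The theorem extends to any number $n\ge3$ of parties, and to any number $n\geq5$ of qubits. In a suitable basis, the last factor of every $U_R$ is a permutation matrix up to phases. For $\ket{\Psi_3}$ this is the computational basis. For $\ket{\Psi_5}$ it is the basis paired with the two vectors $\sum_je^{\pm2\pi ij/3}\ket{\tau_j\tau_j}$. Replace each basis vector $\ket f$ by $\ket f^{\otimes k}$, shared among $k$ parties. The $U_R$ remain local, so the protocols still work. The lower bounds also persist, since they hold even when these $k$ parties act jointly.
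\end{remark}

Two parties cannot exhibit this behavior with pure states \cite{Lo-2001}. They can with mixed states, and in a fixed dimension. Take $\ket\Psi=\ket{\Psi_3}$, and let $\rho(x,y)$ be the two-qutrit state left after tracing out the third party from $\ket{\psi(x,y)}$. A protocol converts $\rho(x,y)$ into $\rho(a,b)$ if its output, averaged over all branches, is $\rho(a,b)$. The next theorem shows that this freedom to average saves no rounds.

\begin{theorem}
\label{Thm2}
For admissible $(x,y)$, the conversion $\rho(x,y)\to\rho(a,b)$ is possible in $r$ rounds if and only if $(x,y)\in D_r$. Both parts of Theorem~\ref{Thm1} hold for this two-qutrit conversion.
\end{theorem}

\begin{proof}
In the protocols above only Alice and Bob measure. Tracing out the third party turns each of them, finite or infinite, into a protocol for $\rho(x,y)\to\rho(a,b)$. It remains to show that an $r$-round protocol for the mixed states yields one for \eqref{Eq:trans}.

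For each branch $k$, form $L^{(k)}=L_1\otimes L_2$ as in \eqref{Eq:L}. The protocol succeeds precisely when
\begin{equation}
\label{Eq:fixed}
\sum_kL^{(k)}\rho_0L^{(k)\dagger}=\rho_0 ,
\end{equation}
where $\rho_0=\frac34\ket\Phi\bra\Phi+\frac1{12}\sum_j\ket{s_j}\bra{s_j}$ has support $\mathcal S$. All terms are positive semidefinite, so every $L^{(k)}$ maps $\mathcal S$ into itself. An invertible $L^{(k)}$ therefore has the form \eqref{Eq:TT}, and its term is a multiple of $\rho_0$. Consequently the terms with singular $L^{(k)}$ add up to $c\rho_0$ for some $c\ge0$.

A unit vector in the range of a singular $L_1\otimes L_2$ has Schmidt rank at most two, so its squared overlap with $\ket\Phi$ is at most $\frac23$ \cite{Terhal-2000}. Hence $\frac34c\le\frac23c$, which forces $c=0$. Every branch of nonzero probability thus satisfies \eqref{Eq:TT}. When the protocol is run on $\ket{\psi(x,y)}$, each such branch ends in $\ket{\psi(a,b)}$ up to a unitary of the third party. By \eqref{Eq:hull}, $(x,y)\in D_r$.
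\end{proof}

\medskip
\noindent\textbf{Concluding Remarks:}

We have shown that finite-round and infinite-round LOCC induce different orders on pure states, and that each additional round enables new deterministic conversions in a fixed system. The infinite protocols can still be short on average. For the instance \eqref{Eq:golden}, the ratio of the larger to the smaller number is $g$ in every cycle. The protocol therefore halts within $4N+6$ rounds with probability at least $1-g^{-2N}$.

Pairs of finite height are dense among the pairs in Theorem~\ref{Thm1}(I). So the pure states that reach $\ket{\psi(a,b)}$ in finitely many rounds do not form a closed set. In contrast to Nielsen's theorem, no family of non-strict inequalities between continuous entanglement measures, even an infinite one, can characterize finite-round convertibility of tripartite pure states.

The construction also separates two notions of isolation. A state is \emph{weakly isolated} if, among LU-inequivalent states with the same local ranks, it can be reached from none in finitely many rounds and converted to none in one round. Li \textit{et al.} knew of no such state that admits a nontrivial LOCC conversion \cite{Li-2024}. By the criterion stated there, $\bigotimes_m\sqrt{G_m}\ket\Psi$ is weakly isolated if and only if every nontrivial symmetry $\bigotimes_mS_m$ of $\ket\Psi$ violates $S_m^\dagger G_mS_m\propto G_m$ at two or more sites. This holds for $\ket{\psi(x,y)}$ with $x=\frac1{128}(1,2,3)$ and $y=\frac1{128}(3,0,-1)$, since neither vector lies on a rotation axis of the cube. By Theorem~\ref{Thm1}, this state nevertheless converts to $\ket{\psi(a,b)}$ in finitely many rounds.

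We do not know whether infinitely many rounds can be necessary for pure states of four qubits or of three qutrits.

\end{document}
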